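# Species-selective confinement of radiofrequency-dressed atoms without spin-exchange loss

Claude

*Autonomous unpublished manuscript*

## Abstract

Radiofrequency (rf) dressing gives the constituents of an ultracold mixture different potentials, but most pairs of species then decay rapidly by spin exchange. We determine which dressing fields avoid this loss. Among all fields with finitely many commensurate frequencies, only one kind both dresses the atoms and closes every inelastic channel at first order in the exchange interaction. It is a single circularly polarised tone, with both species in the lowest state of the rotating frame. The channels then stay closed to all orders, for any singlet and triplet potentials. We show that this one tone is enough for species-selective control. Added to a common optical trap, a rotating rf quadrupole produces two wells of adjustable separation, or a double well overlaid with a single well, with spin exchange forbidden throughout the cloud. A purely magnetic guide produces any prescribed pair of axial potentials, with a loss that vanishes on the axis and grows quadratically away from it. Parameters are given for $^{85}$Rb and $^{87}$Rb.

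## 1. Introduction

Experiments on impurities in quantum gases need separate control of the impurity and its host. For example, an impurity held in a double well inside a condensate can probe decoherence and excitations [1, 2]. Optical potentials provide such control when the two species have well separated resonance lines [3], which is not the case for the two isotopes of rubidium.

Rf-dressed potentials [4] distinguish atoms by their Landé factors instead [5]. Building on the multiple-frequency traps of [6], Bentine *et al.* [7] proposed two configurations for $^{85}$Rb and $^{87}$Rb. Two frequencies give harmonic wells of adjustable overlap, and four give a double well for one isotope overlaid with a single well for the other. They left open whether the mixture survives collisions.

Later work found that it does not. Dressing opens spin-exchange channels that are closed in a static trap [8]. In a dressed mixture of the two isotopes, nearly all the $^{85}$Rb was lost within a few hundred milliseconds, and such loss is expected for most alkali pairs [9]. A species-selective double well has been realised with two hyperfine states of $^{87}$Rb [10], but its stability relies on the nearly equal singlet and triplet scattering lengths of that isotope.

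Here we obtain both configurations of [7], and arbitrary pairs of one-dimensional potentials, in a form whose stability does not depend on the scattering lengths. The starting point is familiar: a lowest dressed state has nothing to decay to. This idea underlies the microwave trap [11, 12] and the long lifetimes of coherently coupled condensates in their lower branch [13]. Shaping potentials with gradients of an oscillating near field is also established [14, 15]. The new results are the converse statement, that no other multiple-rf waveform closes all the channels, and the construction of species-selective traps within this restriction.

We first describe the potentials and collisions of dressed atoms. We then classify the loss-free fields and bound the effect of imperfections. The traps are constructed in section 4 and applied to rubidium in section 5.

## 2. Potentials and collisions of rf-dressed atoms

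Consider two species $s=A,B$ in their lower hyperfine levels, with spins $F_s$. In the linear Zeeman regime

$$H_s=\hbar\gamma_s\,\mathbf B(t)\cdot\mathbf F_s , \tag{1}$$

where $\gamma_s=g_F^s\mu_{\rm Bohr}/\hbar$ is nonzero and $\gamma_A\neq\gamma_B$. We work at a fixed position, as is usual for adiabatic potentials, and make no rotating-wave approximation.

The simplest dressing field rotates uniformly,

$$\mathbf B(t)=B_z\hat{\mathbf e}_z+b\,(\cos\omega t\,\hat{\mathbf e}_x+\sin\omega t\,\hat{\mathbf e}_y). \tag{2}$$

In the frame that rotates with it, the Hamiltonian is static:

$$H_s^{\rm rot}=\hbar\gamma_s\mathbf R_s\cdot\mathbf F_s,\qquad \mathbf R_s=b\,\hat{\mathbf e}_x+(B_z-D_s)\,\hat{\mathbf e}_z . \tag{3}$$

Here $D_s=\omega/\gamma_s$ is the resonant field of species $s$. The levels are spaced by $\hbar|\gamma_s|R_s$. Shell traps use the highest level, whereas the lowest has energy

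$$U_s=-\mu_sR_s=-\mu_s\sqrt{(B_z-D_s)^2+b^2},\qquad \mu_s=\hbar|\gamma_s|F_s. \tag{4}$$

For a general field of period $T$, the spin evolution is the rotation generated by

$$\dot{\mathbf v}=\gamma_s\mathbf B(t)\times\mathbf v. \tag{5}$$

The rotation accumulated over one period has an axis, so (5) has a $T$-periodic unit solution $\mathbf n_s(t)$. The dressed states have definite projection $m_s$ along $\mathbf n_s$. A state with $m_s=0$ feels no potential, so we exclude it and orient $\mathbf n_s$ to make $m_s>0$.

Complete $\mathbf n_s$ to a right-handed orthonormal triad of solutions of (5), and combine the other two members as $\mathbf e_s=\mathbf e_{s1}+i\mathbf e_{s2}$. Then $\mathbf n_s\times\mathbf e_s=-i\mathbf e_s$, and the Heisenberg spin operator is

$$\mathbf F_s(t)=\mathbf n_sF_{s3}+\tfrac12\left(\mathbf e_s^*F_{s+}+\mathbf e_sF_{s-}\right). \tag{6}$$

Projected onto the two hyperfine levels, the exchange interaction between the atoms is $J(r)\,\mathbf F_A\cdot\mathbf F_B$. At first order in $J$, a collision that starts in $|i\rangle=|m_A,m_B\rangle$ is governed by

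$$M_f(t)=\langle f|\mathbf F_A(t)\cdot\mathbf F_B(t)|i\rangle=\sum_\nu M_{f\nu}\,e^{-i\nu t}. \tag{7}$$

By the Floquet golden rule [16], the component $M_{f\nu}$ adds $\hbar\nu$ to the relative kinetic energy. It does so at a rate $|M_{f\nu}|^2$ times a factor that depends on the energy released but not on the dressing. Components with $\nu<0$ are closed at low collision energy.

We define the *open weight* $W$ as the sum of $|M_{f\nu}|^2$ over all components with $\nu\ge0$, omitting the elastic one ($f=i$, $\nu=0$). The pair is *protected* if $W=0$. We need the following elements, obtained from (6):

$$M_i=m_Am_B\,\mathbf n_A\cdot\mathbf n_B,$$

$$M_{m_A-1,\,m_B}=\tfrac12c_-m_B\,h_A,\qquad M_{m_A+1,\,m_B}=\tfrac12c_+m_B\,h_A^* . \tag{8}$$

Here $h_A=\mathbf e_A\cdot\mathbf n_B$ and $c_\pm^2=F_A(F_A+1)-m_A(m_A\pm1)$. The same expressions hold with $A$ and $B$ interchanged.

The two-frequency trap of [7] sets a scale for $W$. To leading order each spin lies in the transverse plane and rotates with its own tone, so $\mathbf n_A\cdot\mathbf n_B$ is a cosine at the difference frequency. For $m_s=F_s$ this term alone contributes

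$$W_0=F_A^2F_B^2/4 . \tag{9}$$

## 3. Dressing fields that are free of spin exchange

The protected configurations can be listed completely.

**Theorem.** *Let $\mathbf B(t)$ be a static field plus finitely many commensurate tones of arbitrary amplitude, phase and polarisation. If the pair is protected, then one of the following holds.*

*(a) The vectors $\mathbf B(t)$, $\mathbf n_A$ and $\mathbf n_B$ lie along one fixed line.*

*(b) The field has the form (2) about some axis, with $b\ne0$, and both atoms are in the lowest level of the rotating frame.*

*Conversely, in case (b) there is no inelastic collision below the smallest excitation energy in the rotating frame. This holds to all orders, for any singlet and triplet potentials, and with the full hyperfine structure included.*

*Proof.* The element $M_i$ is real and periodic, so it has a component with $\nu>0$ unless it is constant. Protection therefore requires a constant angle $\vartheta$ between $\mathbf n_A$ and $\mathbf n_B$. By (5),

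$$0=\frac{d}{dt}(\mathbf n_A\cdot\mathbf n_B)=(\gamma_A-\gamma_B)\,\mathbf B\cdot(\mathbf n_A\times\mathbf n_B). \tag{10}$$

If $\sin\vartheta=0$, then $\mathbf n_A=\pm\mathbf n_B$ obeys (5) with both values of $\gamma_s$. Hence $\mathbf B\times\mathbf n_A=0$ and $\mathbf n_A$ is constant, which is case (a).

Otherwise, (10) allows us to write $\mathbf B=p(t)\,\mathbf n_A+q(t)\,\mathbf n_B$. Differentiating $h_A$ gives

$$\dot h_A=(\gamma_A-\gamma_B)\,\mathbf B\cdot(\mathbf e_A\times\mathbf n_B)=i\lambda_Ah_A,\qquad \lambda_A=(\gamma_B-\gamma_A)\,p. \tag{11}$$

Likewise $\dot h_B=i\lambda_Bh_B$, with $\lambda_B=(\gamma_A-\gamma_B)q$. Both $h_s$ have modulus $\sin\vartheta\neq0$.

We next show that each $\lambda_s$ is constant. The field is a trigonometric polynomial, so the solutions of the linear equation (5) are entire functions of complex $t$. Therefore

$$p=\frac{\mathbf B\cdot\mathbf n_A-\cos\vartheta\;\mathbf B\cdot\mathbf n_B}{\sin^2\vartheta}$$

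is entire and periodic, and so is $q$. Let $\bar\lambda_s$ be the mean of $\lambda_s$ and put $u=e^{2\pi it/T}$. Integrating (11) gives

$$h_s(t)=h_s(0)\,e^{i\bar\lambda_st}\,g(u). \tag{12}$$

The function $g$ is the exponential of an entire periodic function of $t$. It is thus holomorphic and nonzero for all $u\neq0$, and $|g|=1$ on the unit circle.

Since $m_s>0$ we have $c_-\ne0$, so by (8) protection requires that $h_s$ contain only terms $e^{-i\nu t}$ with $\nu<0$. The Laurent series of $g$ therefore has a lowest power, and $g=u^jg_0(u)$ with $g_0$ entire and nowhere zero. The maximum principle, applied to $g_0$ and $1/g_0$ on the unit disc, shows that $g_0$ is constant.

It follows that $\lambda_s$ is constant and $h_s\propto e^{i\lambda_st}$, and protection requires $\lambda_s>0$. The raising element in (8) is then open unless $c_+=0$, so $m_s=F_s$.

Finally, define $\boldsymbol\Omega=\gamma_Bp\,\mathbf n_A+\gamma_Aq\,\mathbf n_B$. Substitution gives

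$$\gamma_s\mathbf B-\boldsymbol\Omega=-\lambda_s\mathbf n_s, \tag{13}$$

and hence $\dot{\mathbf n}_s=\boldsymbol\Omega\times\mathbf n_s$ for both species. Because $p$ and $q$ are constant, $\dot{\boldsymbol\Omega}=\boldsymbol\Omega\times\boldsymbol\Omega=0$ and $\dot{\mathbf B}=\boldsymbol\Omega\times\mathbf B$. The field therefore rotates uniformly about a fixed axis.

The rotating part is nonzero, since if $\mathbf B\times\boldsymbol\Omega$ vanished, (13) would make $\mathbf n_A$ and $\mathbf n_B$ collinear. By (13) the Hamiltonian in the rotating frame is $-\hbar\lambda_s\mathbf n_s\cdot\mathbf F_s$, whose lowest level is $m_s=F_s$. This is case (b).

For the converse, rotate all electron and nuclear spins about $\hat{\mathbf e}_z$ at frequency $\omega$. The hyperfine couplings and the singlet and triplet potentials are unchanged, and the Zeeman terms become static. The complete two-body Hamiltonian is then time independent, and the atoms enter at its lowest threshold. Below the next threshold, energy conservation allows only elastic scattering. ∎

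The converse also covers collisions within one species. If the field has the form (2) everywhere, with a common axis and frequency, the same rotation makes the many-body Hamiltonian static. The drive then causes no heating through these interactions.

The theorem shows that no choice of waveform can protect the traps of [7]. In case (a) the oscillating field averages out of the energy, so only case (b) provides dressing. On the axis of a static quadrupole, away from its centre, (b) requires the uniform rf field to be one tone rotating about that axis. There $B_z$ is linear in $z$ and $b$ is constant, so (4) is strictly concave. Adding gravity cannot create a minimum. The traps of section 4 avoid this obstruction by supplying the confinement separately and letting $b$ vary in space.

From now on we take g-factors of equal sign with $|\gamma_A|<|\gamma_B|$. We write the formulae for $\gamma_s>0$ and $\omega>0$, so that $\Delta=D_A-D_B>0$. For negative g-factors the sense of rotation is reversed.

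Real fields deviate from (2), so we also need the size of the resulting loss. Let the deviation in the rotating frame be $\mathrm{Re}(\mathbf w\,e^{-ik\omega t})$, with $k$ a positive integer and $R_s<kD_s$. There are two main examples:

- An rf component of amplitude $b_\parallel$ along the static field has $k=1$ and $|\mathbf w|=b_\parallel$.
- A counter-rotating component of amplitude $b_-$ has $k=2$ and $|\mathbf w|=\sqrt2\,b_-$.

To first order in $\mathbf w$, the spin evolves under $(1-i\mathbf a_s\cdot\mathbf F_s)\exp(-iH_s^{\rm rot}t/\hbar)$, where

$$\dot{\mathbf a}_s-\gamma_s\mathbf R_s\times\mathbf a_s=\gamma_s\,\mathrm{Re}(\mathbf w\,e^{-ik\omega t}).$$

The driven solution is $\mathbf a_s=\mathrm{Re}(\boldsymbol\alpha_se^{-ik\omega t})$, with

$$\boldsymbol\alpha_s=iL_s^{-1}\mathbf w,\qquad L_s=kD_s-i\,\mathbf R_s\times . \tag{14}$$

The matrix $L_s$ is Hermitian, with eigenvalues $kD_s$ and $kD_s\pm R_s$. The difference $L_A-L_B=\Delta\,(k+i\hat{\mathbf e}_z\times)$ has norm $(k+1)\Delta$. The identity $L_A^{-1}-L_B^{-1}=L_A^{-1}(L_B-L_A)L_B^{-1}$ then gives

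$$|\boldsymbol\alpha_A-\boldsymbol\alpha_B|\le\frac{(k+1)\,\Delta\,|\mathbf w|}{(kD_A-R_A)(kD_B-R_B)}. \tag{15}$$

The two small rotations change $\mathbf F_A\cdot\mathbf F_B$ by $(\mathbf a_A-\mathbf a_B)\cdot(\mathbf F_A\times\mathbf F_B)$. Starting from the lowest level, only the term $\tfrac12(\boldsymbol\alpha_A-\boldsymbol\alpha_B)e^{-ik\omega t}$ can reach an open channel.

Any Cartesian component of $\mathbf F_A\times\mathbf F_B$ has norm at most $2F_AF_B$. Splitting $\boldsymbol\alpha_A-\boldsymbol\alpha_B$ into real and imaginary parts and summing over final states gives $W\le2F_A^2F_B^2|\boldsymbol\alpha_A-\boldsymbol\alpha_B|^2$. To leading order in $\mathbf w$, therefore,

$$\frac{W}{W_0}\le 8\left[\frac{(k+1)\,\Delta\,|\mathbf w|}{(kD_A-R_A)(kD_B-R_B)}\right]^2 . \tag{16}$$

The denominators are set by the rf frequency rather than by the small detuning of a nearly resonant species. The protection is thus insensitive to field errors even when the potentials are strongly selective.

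## 4. Species selectivity with a single rotating field

We first construct a trap that is protected throughout its volume. Both species are held in the same spin-independent optical potential, with spring constants $K_x$, $K_y$ and $K_z$. We apply a uniform bias $B_0\hat{\mathbf e}_z$ and the transverse field

$$B_x-iB_y=f(x+iy)\,e^{-i\omega t}, \tag{17}$$

where $f$ is a polynomial. By the Cauchy–Riemann equations this field has zero divergence and curl. At every point it rotates about $\hat{\mathbf e}_z$ with amplitude $|f|$, so the converse part of the theorem applies everywhere.

Choose $B_0$ slightly above $D_A$, so that the detunings $X_s=B_0-D_s$ satisfy $0<X_A\ll X_B=X_A+\Delta$. The lowest dressed states then connect to the high-field-seeking ground states. They can be loaded by ramping up the rf amplitude, without crossing a resonance.

Take $f=b_0+G(x+iy)$, which is a uniform rotating field plus a rotating quadrupole. For real $b_0$ the potentials on the $x$ axis are

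$$U_s(x)=\tfrac12K_xx^2-\mu_s\sqrt{X_s^2+(b_0+Gx)^2}. \tag{18}$$

This is the familiar shape of a lower adiabatic branch, seen in momentum space in spin–orbit-coupled gases [17]. It is controlled by

$$\eta_s=\frac{\mu_sG^2}{K_xX_s},\qquad \frac{\eta_A}{\eta_B}=\frac{\mu_A}{\mu_B}\,\frac{X_A+\Delta}{X_A}. \tag{19}$$

A static field ($\Delta=0$) fixes this ratio at $\mu_A/\mu_B$. The rf resonance makes it as large as desired.

When $\eta_s<1$ we have $U_s''\ge K_x(1-\eta_s)>0$, so the species has a single well. Its position satisfies $K_xx_s=\mu_sG(b_0+Gx_s)/R_s$, and for small $b_0$

$$x_s\simeq\frac{\eta_s}{1-\eta_s}\,\frac{b_0}{G}. \tag{20}$$

With $\eta_B\ll\eta_A<1$, varying $b_0$ sweeps the well of $A$ through that of $B$, which barely moves. This is the first configuration of [7].

For $b_0=0$ the force is $-K_xx\,(1-\eta_sX_s/R_s)$. When $\eta_A>1$, species $A$ therefore has two minima, located where $R_A=\eta_AX_A$. Their positions $\pm x_0$, the barrier $E_b$ between them and their curvature are

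$$x_0=\frac{X_A}{G}\sqrt{\eta_A^2-1},\qquad E_b=\tfrac12K_xx_0^2\,\frac{\eta_A-1}{\eta_A+1},\qquad U_A''(x_0)=K_x\left(1-\eta_A^{-2}\right). \tag{21}$$

If $K_y>\eta_AK_x$, the potential increases with $|y|$ at every $x$, so these are true three-dimensional wells. Provided $\eta_B<1$, species $B$ keeps a single well midway between them. This is the second configuration of [7], obtained with one frequency instead of four.

Any separation and any barrier $0<E_b<\tfrac12K_xx_0^2$ can be selected through $X_A$ and $G$. Raising $\omega$ and $B_0$ together at fixed $X_A$ leaves (21) unchanged and reduces $\eta_B$ towards zero.

The optical trap can be dispensed with if exact protection is required only along a line. Consider the field $\mathbf B=\nabla\Phi$, with $\rho^2=x^2+y^2$ and

$$\Phi=\frac Q2(x^2-y^2)+\sum_{j\ge0}\frac{(-\rho^2/4)^j}{(j!)^2}\,\varphi^{(2j)}(z)+(x\cos\omega t+y\sin\omega t)\sum_{j\ge0}\frac{(-\rho^2/4)^j}{j!\,(j+1)!}\,b^{(2j)}(z). \tag{22}$$

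For polynomials $\varphi$ and $b$ the sums terminate, and termwise differentiation shows that $\nabla^2\Phi=0$. This is an Ioffe–Pritchard guide with an added rf field. On the axis it has exactly the form (2), with $B_z(z)=\varphi'(z)$ and amplitude $b(z)$.

**Proposition.** *Let $V_A(z)$ and $V_B(z)$ be any continuous functions on a closed bounded interval. There is a guide (22) whose axial potentials reproduce both functions, up to constants and to any prescribed accuracy. It confines both species transversely and is protected at every point of the axis.*

*Proof.* In the plane with coordinates $(B_z,b)$, the quantity $R_s$ is the distance to the point $(D_s,0)$. In the half plane $b>0$ the two distances determine the field:

$$D_B-B_z=\frac{R_A^2-R_B^2-\Delta^2}{2\Delta},\qquad b=\sqrt{R_B^2-(D_B-B_z)^2}. \tag{23}$$

We work in the open quarter disc defined by $b>0$, $B_z<D_B$ and $R_B<D_B$. There $0<B_z<D_s$ for both species, and $R_A\le R_B+\Delta<D_A$.

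The image of this region in the $(R_A,R_B)$ plane is open and scales in proportion to $\omega$. For large enough $\omega$ we can therefore choose constants $R_s^0$ such that the image contains the whole curve

$$R_s(z)=R_s^0-V_s(z)/\mu_s .$$

Equation (23) gives continuous profiles $B_z(z)$ and $b(z)$ for which (4) equals $V_s$ up to a constant. Uniform approximation by polynomials then gives a field (22) of the required accuracy. Protection on the axis follows from the theorem.

It remains to establish transverse confinement. In the rotating frame, every field component linear in $\rho$ oscillates at $\omega$ with zero mean. The leading energy shift is therefore a quadratic form in $x$ and $y$, whose coefficients are polynomials of second degree in $Q$.

The $Q^2$ term comes from a field of magnitude $Q\rho$ that rotates at $-\omega$. Let $\cos\theta_s=(D_s-B_z)/R_s$. Projected on the plane normal to the dressed spin, this field has two circular components, of amplitudes $Q\rho\cos^2(\theta_s/2)$ and $Q\rho\sin^2(\theta_s/2)$. They excite the first level by absorbing and emitting a quantum $\hbar\omega$, respectively. The lowering operator has matrix element $\sqrt{2F_s}$, so second-order perturbation theory gives

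$$\delta U_s=\tfrac12\mu_sQ^2\rho^2\left[\frac{\cos^4(\theta_s/2)}{D_s-R_s}-\frac{\sin^4(\theta_s/2)}{D_s+R_s}\right]. \tag{24}$$

The bracket is positive because $\theta_s<\pi/2$ and $R_s<D_s$. For sufficiently large $Q$ this term dominates on the whole interval, for both species. ∎

The guide holds low-field seekers, with the tone above both Larmor frequencies. Away from the axis, we refer the rf field to the local direction of the static field. To first order in $\rho$, the only deviation from (2) is then a longitudinal rf component. From (22), its amplitude obeys

$$b_\parallel\le\rho\left[|b'|+\frac{b}{B_z}\left(|Q|+\tfrac12|B_z'|\right)\right]. \tag{25}$$

Inserting this in (16) with $k=1$ bounds the residual open weight by an explicit multiple of $\rho^2$.

## 5. Mixtures of $^{85}$Rb–$^{87}$Rb

Let $A$ be $^{85}$Rb ($F=2$, $g_F=-1/3$) and $B$ be $^{87}$Rb ($F=1$, $g_F=-1/2$). Then $\mu_A/h=0.933$ MHz G$^{-1}$ and $\mu_B/h=0.700$ MHz G$^{-1}$. All values below are evaluations of the formulae above.

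For the double well we take a tone at 1.0 MHz, which gives $D_A=2.143$ G and $D_B=1.429$ G. We set $X_A=50$ mG and $G=300$ G cm$^{-1}$. The optical trap has $^{85}$Rb frequencies of 1.0 kHz along $x$ and 2.0 kHz along $y$, so that $\eta_A=2.0$ and $\eta_B=0.098$.

The $^{85}$Rb wells are then 5.8 μm apart. Each has a frequency of 0.87 kHz along $x$, and the barrier is $h\times12$ kHz. The $^{87}$Rb well has a frequency of 0.94 kHz, only 5% below its undressed value.

The smallest gap to an excited dressed state is $h\times23$ kHz, or 1.1 μK. Spin exchange is forbidden for collision energies below this value. The quadratic Zeeman shift, about $h\times0.35$ kHz times $m_F^2$, slightly changes the potentials but not the protection.

Raising $X_A$ to 0.20 G gives $\eta_A=0.5$ and two single wells. Increasing $b_0$ from zero to 0.1 G then moves $^{85}$Rb by 2.1 μm and $^{87}$Rb by 0.3 μm.

The rotating quadrupole can be generated by eight equally spaced straight conductors on a circle of radius $a$. The conductor at angle $\phi_j$ carries the current $I\cos(2\phi_j-\omega t)$. Summing their fields gives $G=2\mu_0I/(\pi a^2)$, so the required gradient needs $I\approx0.94$ A at $a=0.5$ mm.

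For the tolerances we evaluate (16) at the minima of the double well, where $b=87$ mG. A counter-rotating component and a tilt $\beta$ of the bias field give, respectively,

$$W/W_0\lesssim7\times10^{-3}\,(b_-/b)^2,\qquad W/W_0\lesssim0.07\,\beta^2 . \tag{26}$$

A polarisation error of 3% in amplitude, or a tilt of 10 mrad, thus leaves the open weight more than five orders of magnitude below that of the two-frequency trap.

As a purely magnetic example, take a horizontal guide with $B_z=B_0+B''z^2/2$ and $b=b_0+Gz$. Near the origin, the minima of (4) lie at

$$z_s\simeq\frac{Gb_0}{(D_s-B_0)B''-G^2}. \tag{27}$$

We use a tone at 3.0 MHz, with $D_B-B_0=0.20$ G, $B''=10^3$ G cm$^{-2}$, $G=5$ G cm$^{-1}$ and $Q=2\times10^3$ G cm$^{-1}$. Increasing $b_0$ from zero to 50 mG moves $^{87}$Rb by 14 μm and $^{85}$Rb by 1.1 μm.

The transverse frequencies are about 0.9 kHz for $^{87}$Rb and 1.0 kHz for $^{85}$Rb, and the gravitational sags are about 0.3 and 0.2 μm. Near these minima and within 1 μm of the axis, (25) gives $b_\parallel<3.5$ mG. Equation (16) then gives $W/W_0<10^{-5}$.

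These ratios compare first-order coupling strengths and are not predicted lifetimes. The singlet and triplet scattering lengths of this mixture differ greatly, so accurate residual rates would require coupled-channel calculations like those of [9]. The vanishing of spin exchange in the ideal field does not depend on such calculations.

Three-body recombination and dipolar relaxation are not removed. For the traps studied in [9], dipolar relaxation was found to be five orders of magnitude slower than spin exchange.

## 6. Conclusion and Outlook

Species-selective rf dressing is compatible with the complete absence of spin exchange. Among fields with finitely many commensurate frequencies, closing every first-order channel forces a single rotating tone and the lowest dressed state. That choice closes the channels to all orders. It provides both configurations of [7] with protection throughout the cloud, and arbitrary pairs of axial potentials in a purely magnetic guide.

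The method requires an rf gradient, and our construction with exact protection in three dimensions also requires a common optical trap. In the magnetic guide, structure on short length scales calls for nearby conductors. In return, the choice of mixture is no longer restricted by its scattering lengths.

In the optical version the bias field is uniform, and the protection holds beyond the linear Zeeman regime. The bias could therefore be tuned to a Feshbach resonance, with the rf frequency following it and the potentials recalculated from the full hyperfine Hamiltonian. This would combine tunable interactions with the double-well impurity probes of [1, 2].
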